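\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Projective normality with trivial canonical bundle]{Projective normality on Calabi--Yau and hyperk\"ahler varieties}
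\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study projective normality on smooth projective varieties with trivial canonical bundle. In the first part we show that, for an ample line bundle $A$ on such a fourfold, $mA$ is projectively normal for $m\geq 13$, and for $m\geq 12$ if the fourfold is regular. In the second part we take an ample and globally generated line bundle $B$ on a regular variety of any dimension $d\geq 3$ and determine exactly when $(d-1)B$ is projectively normal. It fails only for double covers of varieties of minimal degree and for one family of threefolds. Consequently $(2n-1)B$ is projectively normal on every projective hyperk\"ahler variety of dimension $2n\geq 4$.
\end{abstract}

\maketitle

\section*{Introduction}

An ample line bundle is \emph{projectively normal} if its ring of sections is generated in degree one. It is then very ample \cite{Mu}. On a $K3$ surface there are two basic results, both due to Saint-Donat \cite{SD}. If $A$ is ample, then $mA$ is projectively normal for $m\geq 3$. If $B$ is ample and globally generated, then $B$ itself is projectively normal, unless the morphism $\varphi_B$ given by $|B|$ is a double cover of a surface of minimal degree. Mukherjee and Raychaudhury \cite{MR} proved a higher dimensional counterpart of each statement. This article strengthens both of their theorems.

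\subsection{Ample line bundles on fourfolds}
Let $X$ have trivial canonical bundle and let $A$ be ample. We call $X$ \emph{regular} if $H^1(\OO_X)=0$. For regular threefolds, Gallego and Purnaprajna \cite{GP1} showed that $mA$ is projectively normal when $m=8$ or $m\geq 10$. For fourfolds, \cite[Theorem A]{MR} gives the range $m\geq 16$, and $m\geq 15$ in the regular case. We lower both bounds by three.

\begin{thmA}
Let $X$ be a smooth projective fourfold with $K_X=0$ and let $A$ be an ample line bundle on $X$.
\begin{itemize}
\item[(1)] $mA$ is very ample and projectively normal for every $m\geq 13$.
\item[(2)] If $X$ is regular, the same holds for every $m\geq 12$.
\end{itemize}
\end{thmA}

The proof in \cite{MR} starts from Kawamata's theorem \cite{Ka} that $5A$ is globally generated. The recent proof of Fujita's freeness conjecture by OpenAI \cite{OA} gives the same multiple. We observe that $A^4$ is even, and we adapt the method of \cite{OA} to deduce that $4A$ is globally generated. This is optimal (Example \ref{ex:free}). From there on we follow \cite{MR}. Theorem A falls short of the range $m\geq 6$ suggested by Fujita's very ampleness conjecture, and we do not claim that its bounds are sharp.

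\subsection{Globally generated line bundles and hyperk\"ahler varieties}
Now let $X$ be regular of dimension $d$ with $K_X=0$, and let $B$ be ample and globally generated. The analogue of Saint-Donat's second result concerns $(d-1)B$, which restricts to the canonical bundle on a curve section of $|B|$. By a theorem of Green \cite{G1}, this bundle is projectively normal when $\varphi_B(X)$ is not a variety of minimal degree; see \cite{GP1} for threefolds, \cite{Niu} for varieties with $H^2(\OO_X)=0$, and \cite[Corollary 1.8]{MR}. Gallego and Purnaprajna also settled the case $\varphi_B(X)=\PP^3$.

For hyperk\"ahler varieties of dimension $2n\geq 4$, \cite[Theorem B]{MR} uses explicit Riemann--Roch polynomials to restrict the possible images of minimal degree. It proves that $(2n-1)B$ is projectively normal for three deformation types: $K3^{[n]}$, generalized Kummer varieties, and O'Grady's sixfold. Two cases are left undecided, a cover of degree $6$ of a quadric in $\PP^5$ and a cover of degree $30$ of a Veronese cone in $\PP^9$.

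Our second theorem settles all covers of varieties of minimal degree. It is the exact analogue of Saint-Donat's criterion in every dimension.

\begin{thmB}
Let $X$ be a smooth projective regular variety of dimension $d\geq 3$ with $K_X=0$, and let $B$ be an ample and globally generated line bundle on $X$. Then $lB$ is projectively normal for every $l\geq d-1$, unless one of the following holds.
\begin{itemize}
\item[(a)] $\varphi_B$ has degree two onto a variety of minimal degree.
\item[(b)] $d=3$, $X$ is a complete intersection of two sextics lying in the smooth locus of $\PP(1,1,2,2,3,3)$, and $B=\OO_X(2)$.
\end{itemize}
In cases {\rm(a)} and {\rm(b)} the bundle $(d-1)B$ is not very ample, and $H^i(\OO_X)=0$ for $0<i<d$.
\end{thmB}

Thus $(d-1)B$ is projectively normal if and only if it is very ample. For hyperk\"ahler varieties, both the hypothesis on the deformation type and the two exceptions disappear.

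\begin{corC}
Let $X$ be any projective hyperk\"ahler variety of dimension $2n\geq 4$.
\begin{itemize}
\item[(1)] If $B$ is ample and globally generated, then $lB$ is projectively normal for every $l\geq 2n-1$. In particular no smooth curve section of $|B|$ is hyperelliptic.
\item[(2)] If $A$ is ample, then $mA$ is projectively normal for every $m\geq 2n(2n-1)$.
\end{itemize}
\end{corC}

The bound $d-1$ in Theorem B is sharp for every $d$, and the bound in Corollary C(1) is sharp for $n=2$ (Example \ref{ex:sharp}). We do not know whether the latter is sharp for $n\geq 3$.

To prove Theorem B we study the algebra $\varphi_{B*}\OO_X$, as Gallego and Purnaprajna did for covers of $\PP^3$ in \cite[Section 5]{GP2}. It has the form $\OO\oplus\EE\oplus\omega$ with $\EE\cong\EE^\vee\otimes\omega$. Only the sections of the last summand are in question, and we obtain them from the pairing $\EE\otimes\EE\to\omega$.

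Section \ref{sec:prelim} collects the tools. Theorem A is proved in Section \ref{sec:A}. Theorem B and Corollary C are proved in Section \ref{sec:B}, where only Corollary C(2) depends on Section \ref{sec:A}.

\section{Preliminaries and notations}\label{sec:prelim}

We work over $\CC$ and write line bundles on $X$ additively. Throughout, $X$ is a smooth projective variety of dimension $d\geq 3$ with $K_X=0$. By Kodaira vanishing, $H^i(N)=0$ for $i>0$ if $N$ is ample, and for $i<d$ if $-N$ is ample. A nondegenerate variety $Y\subseteq\PP^r$ has \emph{minimal degree} if $\deg Y=\operatorname{codim}Y+1$. This includes $Y=\PP^r$.

\subsection{Multiplication maps}

\begin{lemma}[{Green \cite[Theorem 4.e.1]{G2}}]\label{lem:green}
Let $B$ and $N$ be line bundles on a smooth curve, and let $V\subseteq H^0(B)$ be base point free. If $h^1(N-B)\leq\dim V-2$, then $V\otimes H^0(N)\to H^0(N+B)$ is surjective.
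\end{lemma}

Part (1) of the next lemma is the argument of \cite[Lemma 2.2]{MR} in any dimension. Part (2) goes back to Green \cite{G1,G2}.

\begin{lemma}\label{lem:mult}
Let $B$ be ample and globally generated on $X$, and let $N$ be a line bundle. The map $H^0(B)\otimes H^0(N)\to H^0(N+B)$ is surjective in each of the following cases.
\begin{itemize}
\item[(1)] $N-(d-1)B$ is ample and $h^0(dB-N)\leq h^0(B)-d-1$.
\item[(2)] $X$ is regular, $N=(d-1)B$, and $\varphi_B(X)$ is not of minimal degree.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be the smooth curve cut out by a general subspace $U\subset H^0(B)$ of dimension $d-1$. Then $K_C=(d-1)B|_C$. For a line bundle $M$, the Koszul complex of $U$ gives two facts about the restriction $H^0(X,M)\to H^0(C,M)$. It is surjective if $H^i(M-iB)=0$ for $1\leq i\leq d-1$. Its kernel is $U\cdot H^0(M-B)$ if $H^i(M-(i+1)B)=0$ for $1\leq i\leq d-2$.

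In both cases $H^i(N-iB)=0$ for $1\leq i\leq d-1$; in case (2) note that $H^{d-1}(\OO_X)$ is dual to $H^1(\OO_X)$. So all sections of $N|_C$ lift to $X$, and the sections of $N+B$ vanishing on $C$ lie in $U\cdot H^0(N)$. The image $V$ of $H^0(B)$ in $H^0(C,B)$ has dimension $h^0(B)-d+1$. It remains to prove that $V\otimes H^0(C,N)\to H^0(C,N+B)$ is surjective.

(1) The sections of $(dB-N)|_C$ lift to $X$, because $N-(d-i)B$ is ample for $i\geq 1$. Hence
\[
h^1(C,N-B)=h^0(C,dB-N)\leq h^0(X,dB-N)\leq\dim V-2,
\]
and Lemma \ref{lem:green} applies.

(2) Since $X$ is regular, $V=H^0(C,B)$. Take general $s,s'\in V$, let $\Gamma$ be the zero set of $s$, and let $W\subseteq\CC^\Gamma$ be the space of functions $f/s'$ with $f\in V$. Taking residues along $\Gamma$ identifies $H^0(K_C+B)/sH^0(K_C)$ with the hyperplane $1^\perp\subset\CC^\Gamma$. By Serre duality, the image of $s'H^0(K_C)$ is $W^\perp$. So the image of $V\cdot H^0(K_C)$ is the span of $W\cdot W^\perp$.

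If this span is smaller than $1^\perp$, some nonconstant function $y$ is orthogonal to it, which means $yW\subseteq W$. A suitable polynomial in $y$ is then an idempotent $\varepsilon\neq 0,1$ with $\varepsilon W\subseteq W$. As $1\in W$, we have $\varepsilon\in W$, so $\varepsilon$ is constant on the fibres of $\varphi_B$. We get a partition $\varphi_B(\Gamma)=\Gamma_1\sqcup\Gamma_2$ into nonempty sets with $W=W|_{\Gamma_1}\oplus W|_{\Gamma_2}$. The general position theorem \cite[Chapter III, \S1]{ACGH} gives $\dim W|_{\Gamma_i}=\min(|\Gamma_i|,\dim W)$. Therefore $\deg\varphi_B(X)=|\Gamma_1|+|\Gamma_2|=\dim W=h^0(B)-d$. This is the minimal degree, a contradiction.
\end{proof}

\begin{corollary}[{\cite[Corollary 1.8]{MR}}]\label{cor:nonminimal}
If $X$ is regular, $B$ is ample and globally generated, and $\varphi_B(X)$ is not of minimal degree, then $lB$ is projectively normal for all $l\geq d-1$.
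\end{corollary}

\begin{proof}
Here $h^0(B)\geq d+2$, so Lemma \ref{lem:mult} applies to $N=jB$ for every $j\geq d-1$.
\end{proof}

\subsection{Varieties of minimal degree}

\begin{theorem}[del Pezzo, Bertini; see \cite{EH}]\label{thm:mindeg}
A variety $Y$ of minimal degree is a smooth such variety or a cone over one. The smooth ones are projective spaces, smooth quadrics, smooth rational normal scrolls (including rational normal curves), and the Veronese surface.
\end{theorem}

Such a $Y$ is normal and rational, and it contains a prime divisor of degree at most two. The sheaf $\OO_Y$ is $1$-regular in the sense of Castelnuovo and Mumford. Recall that a $0$-regular sheaf $\mathscr F$ is globally generated, and that $H^0(\mathscr F)\otimes H^0(\OO_Y(j))\to H^0(\mathscr F(j))$ is surjective for $j\geq 0$ \cite[Theorem 1.8.5]{La}. The next lemma is a standard use of linear resolutions; compare \cite{Ar}.

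\begin{lemma}\label{lem:product}
Let $\mathscr F$ and $\mathscr G$ be $0$-regular vector bundles on a variety $Y$ of minimal degree. Then $H^0(\mathscr F)\otimes H^0(\mathscr G)\to H^0(\mathscr F\otimes\mathscr G)$ is surjective.
\end{lemma}

\begin{proof}
Since $\OO_Y$ is $1$-regular, so is the kernel $\mathscr K_1$ of $H^0(\mathscr G)\otimes\OO_Y\to\mathscr G$. Repeating this gives exact sequences $0\to\mathscr K_{i+1}\to\OO_Y(-i)^{\oplus b_i}\to\mathscr K_i\to 0$. Because $H^i(\mathscr F(-i))=0$, the group $H^i(\mathscr K_i\otimes\mathscr F)$ injects into $H^{i+1}(\mathscr K_{i+1}\otimes\mathscr F)$ for all $i\geq 1$. Hence $H^1(\mathscr K_1\otimes\mathscr F)=0$.
\end{proof}

\subsection{Valuations}
Let $\pi\colon X'\to X$ be a smooth projective birational model with a simple normal crossing divisor containing the exceptional locus. Take components $E_1,\dots,E_r$ of this divisor, a component $W$ of their intersection, and real weights $\alpha_i>0$. These data define a monomial valuation $v$. Its \emph{centre} is $\pi(W)$, and its \emph{log discrepancy} is $\ld(v)=\sum\alpha_i(1+\ord_{E_i}K_{X'/X})$. We allow the trivial valuation $0$.

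Let $\Val_x$ be the set of such valuations whose centre contains the point $x$. An effective $\mathbb R$-divisor $D$ is log canonical (lc) at $x$ exactly when $v(D)\leq\ld(v)$ for all $v\in\Val_x$. We use the following facts about nonzero regular functions $f,f_i$ near $x$.

\begin{itemize}
\item[(V1)] Fix a log resolution of the divisors of $f_1,\dots,f_N$. For each $v\in\Val_x$ there is $v'\in\Val_x$, monomial on this resolution, with $v'(f_i)=v(f_i)$ for all $i$ and $\ld(v')\leq\ld(v)$ \cite[Sections 4 and 5]{JM}.
\item[(V2)] $v(f)\leq\ld(v)\ord_x(f)$ for $v\in\Val_x$ \cite[Proposition 9.5.13]{La}.
\item[(V3)] If the $f_i$ vary algebraically with a parameter $b$ and the $p_i\geq 0$ are fixed, then the set of pairs $(z,b)$ such that $\sum p_i\dv(f_{i,b})$ is lc at $z$ is Zariski open \cite[Section 3]{DK}. Real $p_i$ reduce to rational ones, since the coefficients giving an lc divisor at a fixed $(z,b)$ form a rational polyhedron.
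\item[(V4)] If $0<c<\lct_x(f_1,\dots,f_N)$, the threshold of the ideal generated by the $f_i$, then $\sum c_i\dv(f_i)$ is lc at $x$ for some $c_i\geq 0$ with $\sum c_i=c$. This follows from the summation formula $\mathscr J((\sum\mathfrak a_i)^c)=\sum_{\sum c_i=c}\mathscr J(\prod\mathfrak a_i^{c_i})$ for multiplier ideals \cite{Ta,JoM}.
\end{itemize}

\subsection{Hyperk\"ahler varieties}
A projective hyperk\"ahler variety is a simply connected smooth projective variety whose holomorphic two-forms are spanned by a symplectic form. It has even dimension $2n$, it is regular, and it satisfies $K_X=0$, $H^2(\OO_X)\neq 0$ and $\chi(\OO_X)=n+1$. We need Jiang's positivity theorem only for Corollary C(2).

\begin{theorem}[{\cite[Theorem 1.1]{Ji}}]\label{thm:jiang}
If $A$ is ample on a hyperk\"ahler variety of dimension $2n$, then $\chi(tA)=\sum_{i=0}^nc_it^{2i}$ with all $c_i>0$.
\end{theorem}

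\section{Proof of Theorem A}\label{sec:A}

We begin with the freeness statement that we need. For $d=3$ it is contained in \cite[Corollary 3.2]{Ka}. The strategy is that of \cite{OA}: minimize an exponential average of vanishing orders, and use the Brunn--Minkowski inequality to show that the minimizer is centred at a point. The difference is that we use sections of all degrees at once and charge each function only its lowest degree, which saves one copy of $A$. The use of (V4) for convexity is borrowed from \cite{XZ}, and the passage to a general point of the centre goes back to \cite{AS}.

\begin{proposition}\label{prop:free}
If $A$ is ample on $X$ and $A^d\geq 2$, then $mA$ is globally generated for $m\geq d$.
\end{proposition}

\begin{proof}
Fix $x\in X$ and put $\sigma=(A^d)^{1/d}>1$. Choose a very ample multiple $H=\ell A$ and a section $s_0$ of $H$ with $s_0(x)\neq 0$. The spaces $V_j=H^0(jH)/s_0^j$ form an increasing chain of functions on $X_0=\{s_0\neq 0\}$, with $V_0=\CC$ and $V_iV_j\subseteq V_{i+j}$.

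We shall choose, in this order, a number $\theta\in[\frac12,1)$, large real numbers $k_0<k_1$, and a large integer $J$. Below, $k\in[k_0,k_1]$ is real. We write $o(1)$ for a quantity that is as small as we wish, uniformly in $k$, once $k_0$ is large and $J$ is large in terms of $k_1$. Put
\[
q=e^{-\theta\ell/k},\qquad w_j=q^j-q^{j+1}\quad(0\leq j<J),\qquad w_J=q^J.
\]
A \emph{frame} $\mathbf f$ consists of a basis $(f_{ji})_i$ of $V_j$ for each $0\leq j\leq J$. For $v\in\Val_x$ set
\[
F_k(v,\mathbf f)=\ld(v)+\log\sum_{j,i}w_je^{-v(f_{ji})/k}.
\]
Call $\mathbf f$ \emph{adapted} to $v$ if each basis is compatible with the filtration of $V_j$ by $v$. An adapted basis has the largest possible number of elements with value above any given bound. So all adapted frames give the same value $F_k(v)$, and it is the least value of $F_k(v,\cdot)$.

There is a basis $(g_i)$ of $V_J$ compatible both with $v$ and with the chain $(V_j)$. It defines an adapted frame. With $e_i=\ell\min\{j:g_i\in V_j\}$ we get
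\begin{equation}\label{eq:nested}
F_k(v)=\ld(v)+\log\Sigma,\qquad \Sigma=\sum_ie^{-(v(g_i)+\theta e_i)/k}\geq 1.
\end{equation}

The function $F_k(v,\mathbf f)$ attains its infimum $\Phi(k)$. Indeed, for fixed $\mathbf f$, take a log resolution of the $f_{ji}$ and of the ideal $\mathfrak m_x$. By (V1) we may restrict $v$ to the finitely many closed cones of weights belonging to the strata that meet the fibre over $x$. On each cone $F_k$ is continuous and at least $\ld(v)+\log w_0$, so it has a minimum. The result depends only on the numerical data of the resolution. By resolution in families and noetherian induction, finitely many such data suffice for all $\mathbf f$. From now on $v=v_k$ is a minimizer, and $g_i$, $e_i$, $\Sigma$ refer to it.

\medskip
\noindent\emph{Step 1. For every frame $\mathbf f$ adapted to $v$, the divisor}
\[
D_{\mathbf f}=\frac1{k\Sigma}\sum_{j,i}w_je^{-v(f_{ji})/k}\dv(f_{ji})
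\]
\emph{on $X_0$ is lc at $x$, and $v(D_{\mathbf f})=\ld(v)$.}

The equality follows by differentiating $F_k(sv,\mathbf f)$ at $s=1$. Next let $v'\in\Val_x$ with $v'(D_{\mathbf f})>0$, and let $\epsilon>0$. Put
\[
b_{ji}=v(f_{ji})+\epsilon v'(f_{ji}),\qquad a=\ld(v)+\epsilon\ld(v').
\]
For $M>0$, let $\mathfrak a$ be the ideal generated by the powers $f_{ji}^{\lceil M/b_{ji}\rceil}$ with $b_{ji}>0$. If $c<\lct_x(\mathfrak a)$, then evaluating $v+\epsilon v'$ on the lc divisor given by (V4) yields $cM\leq a$. So a multiple $v''\in\Val_x$ of a divisorial valuation computing $\lct_x(\mathfrak a)$ satisfies $v''(\mathfrak a)=M$ and $\ld(v'')\leq a$. In particular $v''(f_{ji})\geq M/\lceil M/b_{ji}\rceil$ when $b_{ji}>0$. Letting $M\to\infty$ in $\Phi(k)\leq F_k(v'',\mathbf f)$ gives
\[
\Phi(k)\leq a+\log\sum_{j,i}w_je^{-b_{ji}/k}.
\]
Equality holds at $\epsilon=0$. So the derivative of the right side there, which is $\ld(v')-v'(D_{\mathbf f})$, is nonnegative.

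\medskip
\noindent\emph{Step 2. There is $a_*>0$, depending only on $X$, $A$ and $\ell$, such that $\ld(v)\geq a_*$.}

Since $\dim V_j\sim(\sigma\ell j)^d/d!$, for each fixed $\beta>0$ we have
\[
\sum_ie^{-\beta e_i/k}=(1+o(1))\Big(\frac{\sigma k}\beta\Big)^d,\qquad
\sum_i\frac{e_i}ke^{-\beta e_i/k}=(1+o(1))\frac d\beta\Big(\frac{\sigma k}\beta\Big)^d.
\]
Thus $F_k(0)=d\log k+d\log(\sigma/\theta)+o(1)$.

Now test with $s\ord_x$, where $s=1-\theta/\sigma$. Let $o_i$ be the orders at $x$ of a basis of $V_J$ compatible with $\ord_x$ and with the chain. Its leading forms are independent, so $\sum e^{-o_i/k}\leq(1-e^{-1/k})^{-d}$. H\"older's inequality gives
\[
\sum_ie^{-(so_i+\theta e_i)/k}\leq\Big(\sum_ie^{-o_i/k}\Big)^s\Big(\sum_ie^{-\sigma e_i/k}\Big)^{1-s}\leq(1+o(1))k^d.
\]
Therefore
\begin{equation}\label{eq:upper}
\Phi(k)\leq d\log k+d(1-\theta/\sigma)+o(1).
\end{equation}
The function $u-1-\log u$ is positive and decreasing on $(0,1)$. It follows that $F_k(0)-\Phi(k)\geq\gamma$, where $\gamma=\frac d2(\sigma^{-1}-1+\log\sigma)>0$.

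On the other hand, $\ord_x(g_i)\leq Ce_i$ with $C=H^d/\ell$, so $v(g_i)\leq Ce_i\ld(v)$ by (V2). Apply Jensen's inequality to \eqref{eq:nested}, with weights proportional to $e^{-\theta e_i/k}$. The mean of $e_i/k$ is $d/\theta+o(1)\leq 3d$, so $\Phi(k)\geq F_k(0)-3dC\ld(v)$. We may take $a_*=\gamma/(3dC)$.

Now fix $\theta$ so that
\begin{equation}\label{eq:theta}
d-a_*/2<\theta d.
\end{equation}

\medskip
\noindent\emph{Step 3. The centre of $v$ is the point $x$.}

Suppose that the centre $Z=\pi(W)$ has dimension $n\geq 1$. We first extend Step 1 to nearby points. Let $\mathcal F$ be the projective variety parametrizing a complete flag in each $V_j$ that refines the filtration by $v$. The adapted frames, ordered by decreasing value, form a fibre bundle over $\mathcal F$, and the coefficients of $D_{\mathbf f}$ are constant on it. By (V3), the set of pairs $(z,\mathbf f)$ with $D_{\mathbf f}$ lc at $z$ has open image in $X_0\times\mathcal F$. This image contains $\{x\}\times\mathcal F$. As $\mathcal F$ is projective, it contains $X_1\times\mathcal F$ for some open neighbourhood $X_1$ of $x$.

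Take a general point $p\in W$. Then $z=\pi(p)$ lies in $X_1$, the variety $Z$ is smooth at $z$, and $W\to Z$ is smooth at $p$. Choose $t_1,\dots,t_n\in V_1$ that restrict to local coordinates on $Z$ centred at $z$. At $p$ we have local coordinates consisting of equations $y_1,\dots,y_r$ of the $E_i$, the $t_i$, and further functions $u_i$.

Order the monomials first by $\alpha$-weight, then by degree in $t$, and then lexicographically. For $f\neq 0$ let $\nu(f)\in\mathbb N^d$ be the exponent of its least monomial at $p$, and let $|\nu(f)|_t$ be its degree in $t$. The valuation $\nu$ defines a point of $\mathcal F$. Choose a frame $\mathbf f$ over this point with $D_{\mathbf f}$ lc at $z$.

Let $v_\epsilon$ be the monomial valuation with weights $\alpha_i$ on the $y_i$, weight $\epsilon$ on the $t_i$, and weight $0$ on the $u_i$. Its centre is $z$, and $\ld(v_\epsilon)=\ld(v)+n\epsilon$. For small $\epsilon>0$ we have $v_\epsilon(f_{ji})=v(f_{ji})+\epsilon|\nu(f_{ji})|_t$. Subtracting $v(D_{\mathbf f})=\ld(v)$ from $v_\epsilon(D_{\mathbf f})\leq\ld(v_\epsilon)$ gives
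\begin{equation}\label{eq:moment}
\sum_{j,i}w_je^{-v(f_{ji})/k}|\nu(f_{ji})|_t\leq nk\Sigma.
\end{equation}

We now bound the left side from below. Fix $\theta'\in(\theta,1)$ and an integer $b$ so large that $b-\ell^d\geq\theta'c$, where $c=b+d$. If $g\in V_b$ does not vanish on $Z$, then $\nu(g)$ involves only the variables $t$. These exponents form a set $S\subset\mathbb N^n$ with $|S|=\dim V_b|_Z$. A general projection maps $Z$ birationally onto a hypersurface in $\PP^{n+1}$ of degree $H^n\cdot Z\geq\ell^n$. Hence
\[
|S|\geq\sum_{i=0}^{\ell^n-1}\binom{b-i+n}n\geq\frac{(\theta'\ell c)^n}{n!}.
\]

Divide $\mathbb N^d$ into slices by fixing the exponents of $y$ and $u$. In one slice, let $K_j\subset\mathbb N^n$ be the set of $t$-exponents that come from $V_j$, for $j\leq J$. Put $K_j=K_J$ for $j>J$, and $\rho_j=(n!\,|K_j|)^{1/n}$. For $j\leq J-c$, multiplication of functions gives
\[
K_j+S+\{0,1\}^n\subseteq K_{j+c}.
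\]
If $K_j\neq\emptyset$, the Brunn--Minkowski inequality for $K_j+[0,1]^n$ and $S+[0,1]^n$ gives $\rho_{j+c}\geq\rho_j+\theta'\ell c$. Consequently
\[
(q^{-c}-1)\sum_{j\geq 0}q^j\rho_j^{n+1}\geq\sum_{j\geq 0}q^j(\rho_{j+c}^{n+1}-\rho_j^{n+1})\geq(n+1)\theta'\ell c\sum_{j\leq J-c}q^j\rho_j^n.
\]
Among subsets of $\mathbb R_{\geq 0}^n$ of given volume, the integral of the sum of the coordinates is least on a multiple of the standard simplex. Applied to $K_j+[0,1]^n$, this says that $\sum_{\kappa\in K_j}(|\kappa|+\frac n2)\geq\frac n{(n+1)!}\rho_j^{n+1}$. Therefore
\[
\sum_{j\geq 0}q^j\sum_{\kappa\in K_j}\Big(|\kappa|+\frac n2\Big)\geq\frac{n\theta'\ell c}{q^{-c}-1}\sum_{j\leq J-c}q^j|K_j|.
\]

The value of $v$ is constant on a slice. Multiply by $(1-q)e^{-v/k}$ and add over the slices. The terms omitted on the right, those with $j>J-c$, contribute at most $q^{J-c}\dim V_J$ to $\Sigma$. Using \eqref{eq:moment} and $\Sigma\geq 1$ we obtain
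\[
k+\frac12\geq\frac{\theta'\ell c}{e^{\theta\ell c/k}-1}\big(1-q^{J-c}\dim V_J\big)=\Big(\frac{\theta'}\theta+o(1)\Big)k.
\]
Nothing here depends on $v$ or $Z$. Since $\theta'>\theta$, this is false once $k_0$ and $J$ are large enough.

\medskip
\noindent\emph{Step 4. Choice of $k$.}

Put $p_i=\Sigma^{-1}e^{-(v(g_i)+\theta e_i)/k}$. Regard $g_i$ as a section of $e_iA$, with divisor $G_i$, and set
\[
D=\frac1k\sum_ip_iG_i\equiv\tau A,\qquad \tau=\frac1k\sum_ip_ie_i.
\]
On $X_0$ this is the divisor of Step 1 for the frame defined by $(g_i)$.

By \eqref{eq:nested}, the function $\Phi$ is nonnegative and nondecreasing, so it is differentiable almost everywhere. We have $\Phi(k')\leq F_{k'}(v_k)$, with equality at $k'=k$. So at an interior point of differentiability
\[
k\Phi'(k)=\frac1k\sum_ip_i\big(v(g_i)+\theta e_i\big)=\ld(v)+\theta\tau.
\]
If this exceeded $d+a_*/2$ almost everywhere, we would get $\Phi(k_1)\geq(d+a_*/2)\log(k_1/k_0)$. That contradicts \eqref{eq:upper} when $k_1$ is large in terms of $k_0$. So we can fix $k$ with $\ld(v)+\theta\tau\leq d+a_*/2$. Step 2 and \eqref{eq:theta} then give $\tau<d$.

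\medskip
\noindent\emph{Step 5. Conclusion.}

The divisor $D$ is lc at $x$, and we have $v(D)=\ld(v)$ and $v(\mathfrak m_x)>0$. Choose a rational $\eta>0$ with $\tau+\eta\ell<d$. Decrease all the coefficients $p_i/k$ slightly, to obtain a $\mathbb Q$-divisor $D'$ with $v(D')+\eta v(\mathfrak m_x)>\ld(v)$. Then $D'$ is klt near $x$, so $x$ is an isolated zero of the multiplier ideal $\mathscr J=\mathscr J(D'\cdot\mathfrak m_x^\eta)$. The sheaf $\mathfrak m_x\otimes H$ is globally generated, and $mA-D'-\eta H$ is ample for $m\geq d$. Nadel vanishing \cite[Section 9.4]{La} gives $H^1(mA\otimes\mathscr J)=0$. Hence some section of $mA$ does not vanish at $x$.
\end{proof}

\begin{corollary}\label{cor:even}
If $d$ is even and $A$ is ample on $X$, then $A^d$ is even and $mA$ is globally generated for all $m\geq d$.
\end{corollary}

\begin{proof}
The polynomial $P(t)=\chi(tA)$ is even by Serre duality. Its $d$-th difference is
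\[
A^d=\sum_{i=0}^d(-1)^i\binom diP(d/2-i).
\]
The terms for $i$ and $d-i$ are equal integers, and $\binom d{d/2}$ is even. So $A^d$ is even, and Proposition \ref{prop:free} applies.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $A$ be ample on $X$ and let $e\geq 1$. Suppose that for each $a\geq e$ the bundle $aA$ is globally generated and $h^0(jA)\leq h^0(aA)-d-1$ for all integers $j<a$. Then $mA$ is projectively normal for $m>(d-1)e$.
\end{lemma}

\begin{proof}
Write $R_j=H^0(jA)$. By Lemma \ref{lem:mult}(1), $R_aR_b=R_{a+b}$ whenever $a\geq e$ and $b>(d-1)a$. Write $m=ke+\rho$ with $0\leq\rho<e$, so that $k\geq d-1$. Let $b\geq m$. Then $(R_e)^{k-1}R_b=R_{b'}$ with $b'=b+(k-1)e$, and
\[
b'-(d-1)(e+\rho)\geq(2k-d)e-(d-2)\rho\geq(d-2)(e-\rho)>0.
\]
So $R_{e+\rho}R_{b'}=R_{m+b}$. Hence $R_mR_b=R_{m+b}$ for all $b\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) By Corollary \ref{cor:even}, $aA$ is globally generated for $a\geq 4$. For $t\geq 1$, Riemann--Roch gives
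\[
h^0(tA)=\frac{t^4}{24}A^4+\frac{t^2}{24}A^2\cdot c_2(X)+\chi(\OO_X),
\]
and $A^2\cdot c_2(X)\geq 0$ by \cite{Mi}. For $a\geq 4$ and $1\leq j<a$ we get $h^0(aA)-h^0(jA)\geq(4^4-3^4)/24>7$. In particular $h^0(aA)>7$, while $h^0(jA)\leq 1$ for $j\leq 0$. So Lemma \ref{lem:assemble} applies with $e=4$.

(2) Only $m=12$ remains. Put $B=4A$ and $h=h^0(B)$. By Corollary \ref{cor:nonminimal}, it is enough to show that $Y=\varphi_B(X)$ is not of minimal degree. Suppose it is. Since $X$ is regular, $\chi(\OO_X)\geq 2$, so $h\geq B^4/24+2>23$. Hence
\[
\deg\varphi_B=\frac{B^4}{h-4}\leq\frac{24(h-2)}{h-4}<32.
\]
Let $G$ be the pullback of a prime divisor of degree at most two on $Y$. Then $64\leq B^3\cdot G\leq 2\deg\varphi_B<64$, a contradiction.
\end{proof}

\begin{example}\label{ex:free}
Let $X'\subset\PP(1,1,1,2,5)$ be a general hypersurface of degree $10$. It is a smooth Calabi--Yau threefold. All sections of $\OO_{X'}(3)$ vanish at the point where the three variables of weight one vanish. So if $E$ is an elliptic curve and $p\in E$, the ample bundle $A=\OO_E(p)\boxtimes\OO_{X'}(1)$ on $E\times X'$ has $3A$ not globally generated.
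\end{example}

\section{Proof of Theorem B}\label{sec:B}

In this section $X$ is regular, $B$ is ample and globally generated, and $\varphi=\varphi_B\colon X\to Y$ is the finite morphism onto the image. In view of Corollary \ref{cor:nonminimal}, we assume until the proof of Theorem B that $Y$ has minimal degree. We first limit its singularities.

\begin{lemma}\label{lem:cones}
If $Y$ is singular, it is a cone over a rational normal curve of degree at least two or over the Veronese surface.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:mindeg}, we must exclude cones over a smooth scroll or a smooth quadric of dimension at least two. In both cases the vertex $\Lambda$ has codimension at least three in $Y$.

In the case of a scroll (compare \cite[Lemma 1.11]{MR}), the cones over two distinct rulings are divisors meeting exactly in $\Lambda$. Their preimages are divisors on the smooth variety $X$ whose intersection is nonempty and has codimension at least three. This is impossible.

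In the case of a quadric, the conormal sequence shows that $\Omega_Y^1$ has projective dimension exactly one at each scheme point $y\in\Lambda$. So its depth there is $\dim\OO_{Y,y}-1\geq 2$. The sheaf $\varphi_*\Omega_X^1$ is maximal Cohen--Macaulay. Thus both sheaves are the direct images of their restrictions to $Y\setminus\Lambda$. Over $Y\setminus\Lambda$, the trace of differential forms splits the pullback $\Omega_Y^1\to\varphi_*\Omega_X^1$. Hence $\Omega_Y^1$ is a direct summand of $\varphi_*\Omega_X^1$ on all of $Y$. It is then maximal Cohen--Macaulay, which contradicts the depth just computed.
\end{proof}

We now replace $Y$ by a smooth object $\YY$. If $Y$ is smooth, put $\YY=Y$.

If $Y$ is singular, then $Y=\operatorname{Proj}P$, embedded by $P_\delta$, where
\[
P=\CC[x_0,\dots,x_k,y_1,\dots,y_{d-k}],\qquad\deg x_i=1,\quad\deg y_i=\delta,
\]
and either $k=1$ and $\delta\geq 2$, or $k=\delta=2$. Away from the vertex, $Y$ maps to $\PP^k$, and $\OO_Y(1)$ is the pullback of $\OO_{\PP^k}(\delta)$. The preimage of the vertex has codimension at least two in the smooth variety $X$. So the pullback of $\OO_{\PP^k}(1)$, together with its sections $x_i$, extends to a line bundle $H$ on $X$ with $\delta H=B$. This makes $T=\bigoplus_jH^0(jH)$ a finite graded $P$-algebra of rank $\deg\varphi$.

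In this case let $\YY$ be the weighted projective stack of $P$. Vector bundles on $\YY$ are the $\CC^*$-equivariant bundles on $\operatorname{Spec}P\setminus\{0\}$. Its canonical bundle is $\OO(-\sigma)$, where $\sigma$ is the sum of the weights:
\[
\sigma=(d-1)\delta+2\quad\text{if }k=1,\qquad\sigma=2d-1\quad\text{if }k=2.
\]
The map of punctured cones is a finite map between smooth varieties, so it is flat.

In both cases $\varphi$ factors through a finite flat morphism $\psi\colon X\to\YY$ of the same degree. Write $\omega$ for the canonical bundle of $\YY$, and $L$ for the pullback of $\OO_Y(1)$ to $\YY$. In the singular case $L=\OO(\delta)$ and $\psi^*\OO(1)=H$.

\begin{lemma}\label{lem:split}
There is a decomposition $\psi_*\OO_X=\OO\oplus\EE\oplus\omega$, where $\EE$ is a vector bundle of rank $\deg\varphi-2$ with the following properties.
\begin{itemize}
\item[(1)] $\EE\cong\EE^\vee\otimes\omega$, $H^0(\EE\otimes L)=0$, and $H^i(\EE)=H^i(\OO_X)$ for $0<i<d$.
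\item[(2)] Let $l,l'\geq d-1$. If the evaluation map
\[
\mu_\EE\colon H^0(\EE\otimes L^l)\otimes H^0(\EE^\vee\otimes\omega\otimes L^{l'})\longrightarrow H^0(\omega\otimes L^{l+l'})
\]
is surjective, then so is $H^0(lB)\otimes H^0(l'B)\to H^0((l+l')B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\mathscr A=\psi_*\OO_X=\psi_*\omega_X$. The trace $\tau\colon\mathscr A\to\omega$ and the pullback of top forms $\iota\colon\omega\to\mathscr A$ satisfy $\tau\iota=\deg\varphi$. By duality for finite flat maps, $(a,b)\mapsto\tau(ab)$ is a perfect pairing with values in $\omega$. Also $\tau(1)\in H^0(\omega)=0$. So the induced pairing on $\OO\oplus\omega$ has a zero diagonal entry and invertible off-diagonal entries, and it is perfect too. Let $\EE$ be the orthogonal complement. Then $\mathscr A=\OO\oplus\EE\oplus\omega$, the pairing is perfect on $\EE$, and $\ker\tau=\OO\oplus\EE$.

Every section of $B$ comes from $Y$, so $H^0(\EE\otimes L)=0$. The bundles $\OO$ and $\omega$ have no cohomology in degrees $0<i<d$. This proves (1).

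For $1\leq i\leq d-1$, the group $H^i(\EE\otimes L^{d-1-i})$ is a summand of $H^i(X,(d-1-i)B)$. The latter vanishes; for $i=d-1$ this uses that $X$ is regular. The group $H^d(\EE\otimes L^{-1})$ is dual to $H^0(\EE\otimes L)=0$. So the direct image of $\OO\oplus\EE$ on $Y$ is $(d-1)$-regular. Hence the image of $H^0(lB)\otimes H^0(l'B)$ contains $H^0(\ker\tau\otimes L^{l+l'})$. The quotient by this subspace is $H^0(\omega\otimes L^{l+l'})$, and products of sections of $\EE$ map to it by $\mu_\EE$. This proves (2).
\end{proof}

The map $\mu_\EE$ makes sense for any vector bundle, and it is surjective as soon as it is surjective for one direct summand. Fix $l,l'\geq d-1$. There are three cases to treat.

\begin{proposition}\label{prop:smooth}
If $Y$ is smooth and $\EE\neq 0$, then $\mu_\EE$ is surjective.
\end{proposition}

\begin{proof}
The bundle $\EE\cong\EE^\vee\otimes\omega$ is $(d-1)$-regular. By Lemma \ref{lem:product}, the source of $\mu_\EE$ maps onto $H^0(\EE\otimes\EE^\vee\otimes\omega\otimes L^{l+l'})$. The contraction $\EE\otimes\EE^\vee\to\OO$ is split by $\operatorname{id}_\EE/\operatorname{rk}\EE$, so it is surjective on sections after any twist.
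\end{proof}

The next proof splits off a bundle of differential forms, in the manner of Horrocks \cite{Ho}.

\begin{proposition}\label{prop:forms}
If $Y$ is singular and $H^i(\OO_X)\neq 0$ for some $0<i<d$, then $\mu_\EE$ is surjective.
\end{proposition}

\begin{proof}
Since $X$ is regular, $2\leq i\leq d-2$. We show that $\Omega^i=\Omega_\YY^i$ is a direct summand of $\EE$, and then that $\mu_{\Omega^i}$ is surjective.

Let $\mathscr V=\bigoplus_z\OO(-\deg z)$, where $z$ runs over the variables of $P$. The Koszul complex breaks into the Euler sequences $0\to\Omega^j\to\bigwedge^j\mathscr V\to\Omega^{j-1}\to 0$. They show that the only cohomology of the twists of $\Omega^i$ in degrees $1,\dots,d-1$ is $H^i(\Omega^i)=\CC$. It is spanned by the class $\kappa_i$ obtained by splicing these sequences. The bundle $\Omega^i$ is indecomposable. Indeed, in any decomposition one summand has no intermediate cohomology, so its module of sections is free. But a syzygy module of the Koszul complex other than the last has no free summand, because the dual complex is again a minimal resolution.

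Positive twists of $\EE$ have no higher cohomology, by Kodaira vanishing on $X$. So all the connecting maps
\[
\operatorname{Hom}(\Omega^i,\EE)\to\operatorname{Ext}^1(\Omega^{i-1},\EE)\to\dots\to\operatorname{Ext}^i(\OO,\EE)=H^i(\EE)
\]
are surjective. That is, every class in $H^i(\EE)$ is the image of $\kappa_i$ under some map $\Omega^i\to\EE$. The same holds in degree $d-i$. By Serre duality we can therefore choose
\[
f\colon\Omega^i\to\EE,\qquad g\colon\Omega^{d-i}\to\EE^\vee\otimes\omega
\]
such that $f(\kappa_i)$ and $g(\kappa_{d-i})$ pair nontrivially. The transpose of $g$ is a map $g^t\colon\EE\to\Omega^i$, and $g^tf$ is nonzero on $H^i(\Omega^i)=\CC$. So $g^tf$ is not nilpotent. As $\Omega^i$ is indecomposable, $g^tf$ is an automorphism, and $\Omega^i$ is a summand of $\EE$.

The map $\mu_{\Omega^i}$ is the wedge product
\[
H^0(\Omega^i(l\delta))\otimes H^0(\Omega^{d-i}(l'\delta))\to H^0(\omega((l+l')\delta)).
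\]
For a set $I$ of variables, consider the space of forms $\sum_{z\in I}c_z\,dz/z$ with $\sum c_z\deg z=0$. Let $\eta_I$ span its top exterior power. If a monomial $M$ is divisible by all the variables in $I$, then $M\eta_I$ is a section of $\Omega^{|I|-1}(\deg M)$. The target is spanned by such sections with $I$ the set of all variables and $\deg M=(l+l')\delta$. If $I=I'\cup I''$ and $|I'\cap I''|=1$, then $\eta_{I'}\wedge\eta_{I''}$ is a nonzero multiple of $\eta_I$.

Call a monomial of degree $\delta$ a \emph{block}. Every monomial of degree divisible by $\delta$ is a product of blocks. So it is enough to find $I',I''$ as above with $|I'|=i+1$, and monomials $M',M''$ with the following properties: $M'M''$ divides $M$, each is a product of at most $d-1$ blocks, and they are divisible by the variables in $I'$ and in $I''$ respectively. The remaining blocks of $M$ can then be distributed so as to reach the degrees $l\delta$ and $l'\delta$.

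Suppose $k=2$. The degree of $M$ in the $x$-variables is even and at least three, so we may assume that $x_0^2$ divides $M$. Take $M'=x_0x_1y_1\cdots y_{i-1}$ and $M''=x_0x_2y_i\cdots y_{d-2}$, and let $I',I''$ be the sets of variables occurring in them.

Suppose $k=1$. Since $l+l'>d$, the monomial $M$ is divisible by $b_0b\,y_1\cdots y_{d-1}$, where $b_0$ and $b$ are blocks and $x_0x_1$ divides $b_0$. If $b$ is one of the $y$-variables, renumber so that $b=y_1$. Take $M'=b_0y_1\cdots y_{i-1}$ and $M''=b\,y_i\cdots y_{d-1}$. They have $i$ and $d-i+1$ blocks. Put $I'=\{x_0,x_1,y_1,\dots,y_{i-1}\}$ and $I''=\{z,y_i,\dots,y_{d-1}\}$, where $z$ is a variable dividing $b$. Because $i\geq 2$, we have $z\in I'$ and $d-i+1\leq d-1$.
\end{proof}

\begin{proposition}\label{prop:cm}
Suppose that $Y$ is singular, $\EE\neq 0$, and $H^i(\OO_X)=0$ for $0<i<d$. Then either $\mu_\EE$ is surjective, or $(X,B)$ is as in Theorem {\rm B(b)}.
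\end{proposition}

\begin{proof}
Now $T$ is Cohen--Macaulay, hence free over $P$. So $\EE=\bigoplus_{j=1}^\rho\OO(-a_j)$ with $\rho\geq 1$. By Lemma \ref{lem:split}(1), the list of the $a_j$ is symmetric under $a\mapsto\sigma-a$, and $\delta<a_j<\sigma-\delta$.

For a summand $\OO(-a)$, the evaluation map is the multiplication $P_u\otimes P_{u'}\to P_{u+u'}$, where $u=l\delta-a\geq 0$ and $u'=l'\delta-\sigma+a\geq 0$. Let $\bar u$ and $\bar u'$ be the remainders modulo $\delta$. The map is surjective if $\bar u+\bar u'<\delta$, since every monomial of degree $u+u'$ is then a product of blocks and of $\bar u+\bar u'$ variables of weight one. If $k=2$ this condition holds, because $u+u'$ is odd. If $k=1$, then $u+u'\equiv-2\pmod\delta$, and the condition holds unless $a\equiv 1\pmod\delta$.

So assume that $k=1$ and that all $a_j\equiv 1\pmod\delta$. The Hilbert series of $T$ is
\[
\frac{N(t)}{(1-t)^2(1-t^\delta)^{d-1}},\qquad N(t)=1+\sum_jt^{a_j}+t^\sigma.
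\]
Its only pole is $t=1$, because $h^0(jH)=\chi(jH)$ is a polynomial for $j\geq 1$. Hence $N$ vanishes to order at least $d-1\geq 2$ at $\zeta=e^{2\pi\sqrt{-1}/\delta}$. From $0=N(\zeta)=1+\rho\zeta+\zeta^2$ we get $(\rho,\delta)=(1,3)$ or $(2,2)$.

In the first case $N=1+t^{a_1}+t^{2a_1}$ has only simple roots, which is impossible. In the second case $N=(1+t^{a_1})(1+t^{a_2})$ has a double root at $-1$. So $d=3$ and $\sigma=6$, and $2<a_j<4$ gives $a_1=a_2=3$.

Thus $T$ has a $P$-basis $1,z_1,z_2,w$ of degrees $0,3,3,6$. The coefficient of $w$ in a product defines a nondegenerate symmetric form on $\langle z_1,z_2\rangle$. So $z_1$ and $z_2$ generate $T$ as a $P$-algebra, and they satisfy two relations of degree six. The quadratic parts in $z_1,z_2$ of these relations span the kernel of the induced map $\operatorname{Sym}^2\langle z_1,z_2\rangle\to\CC$. By nondegeneracy they have no common factor. The quotient of $P[z_1,z_2]$ by the two relations is therefore free of rank four over $P$, so it equals $T$. Finally, $\CC^*$ acts freely on the punctured cone of $(X,H)$, so $X$ avoids the singular locus of $\PP(1,1,2,2,3,3)$.
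\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that neither (a) nor (b) holds. If $Y$ is not of minimal degree, Corollary \ref{cor:nonminimal} applies. Otherwise $\EE\neq 0$, since (a) fails. Propositions \ref{prop:smooth}, \ref{prop:forms} and \ref{prop:cm} show that $\mu_\EE$ is surjective for all $l,l'\geq d-1$. By Lemma \ref{lem:split}(2), $lB$ is projectively normal for $l\geq d-1$.

In case (a), a general curve section $C$ is a double cover of a rational curve. So $(d-1)B|_C=K_C$ is not very ample. Moreover $\EE=0$, which gives $H^i(\OO_X)=0$ for $0<i<d$.

In case (b), let $C\subset X$ be the curve defined by the two variables of weight one. We have $\OO_X(1)\cdot C=\OO_X(1)^3=1$, so $C$ has degree four with respect to $2B=\OO_X(4)$. The sections of $\OO_X(4)$ restrict on $C$ to quadratic forms in the two variables of weight two. So $|2B|$ maps $C$ into a conic, and it is not an embedding. The groups $H^1(\OO_X)$ and $H^2(\OO_X)$ vanish by regularity and Serre duality.
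\end{proof}

\begin{proof}[Proof of Corollary C]
(1) Since $X$ is regular and $H^2(\OO_X)\neq 0$, Theorem B applies and neither exception occurs. The canonical bundle of a smooth curve section is the restriction of $(2n-1)B$, so it is very ample.

(2) By Corollary \ref{cor:even}, $aA$ is globally generated for $a\geq 2n$. Part (1) with $B=2nA$ settles $m=2n(2n-1)$. In Theorem \ref{thm:jiang}, the sum $\sum_{i\geq 1}c_i=\chi(A)-\chi(\OO_X)$ is a positive integer. So for $a\geq 2n$ and $1\leq j<a$ we have
\[
h^0(aA)-h^0(jA)\geq a^2-j^2\geq 2n+1.
\]
Also $h^0(jA)\leq 1\leq h^0(A)$ for $j\leq 0$. Lemma \ref{lem:assemble} with $e=2n$ settles all larger $m$.
\end{proof}

We close with the examples showing that the multiple $d-1$ cannot be lowered.

\begin{example}\label{ex:sharp}
Let $f\colon X\to Y$ be the double cover of a smooth cubic hypersurface $Y\subset\PP^{d+1}$, branched along a smooth member of $|\OO_Y(2d-2)|$, and put $B=f^*\OO_Y(1)$. Then $X$ is regular, $K_X=0$, and $f_*\OO_X=\OO_Y\oplus\OO_Y(1-d)$. The pair $(X,B)$ is not one of the exceptions in Theorem B, but the morphism given by $|(d-2)B|$ factors through $f$.

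For a hyperk\"ahler example, take a smooth double EPW sextic \cite{OG}. This is a fourfold of $K3^{[2]}$ type with a polarization $B$ of Beauville square two, for which $\varphi_B$ is a double cover of a sextic in $\PP^5$. Here $h^0(2B)=21=\dim\operatorname{Sym}^2H^0(B)$. So every section of $2B$ comes from $\PP^5$, and $2B$ is not very ample.
\end{example}

\end{document}
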